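\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathcal F}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\stab}{\stackrel{st}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mbox{\tiny u.c.p.}}{\longrightarrow}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Asymptotic theory for Brownian semi-stationary processes\\ with rough intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}
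\maketitle

\begin{abstract}
We prove stable central limit theorems for power variations of Brownian semi-stationary processes with rough intermittency. For the quadratic variation no regularity of the intermittency is needed, once an explicit aliasing term is subtracted. This term is negligible for Volterra-type models of every Hurst index. If the smoothness parameter exceeds $-1/4$, it is negligible for every intermittency process at almost all sampling frequencies. For all other powers $p>0$, a symmetry condition satisfied by these models lowers the required H\"older exponent of a positive intermittency from $1/(2(p\wedge1))$ to $1/4$. Counterexamples show that $1/4$ is optimal, and that neither the aliasing term nor the symmetry condition can be omitted. We also treat power variations with gaps and the estimation of the smoothness parameter.
\end{abstract}

\section{Introduction}

This paper is concerned with the fluctuations of power variations of a \emph{Brownian semi-stationary} ($\BSS$) process
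\begin{equation}\label{x}
X_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(ds).
\end{equation}
Here $W$ is a white noise, the weight function $g$ behaves like $x^\alpha$ near $0$, and $\sigma$ is an adapted c\`adl\`ag process, called the \emph{intermittency} or volatility. The model was proposed in \cite{BS09} for turbulent velocities. The normalized sum of the $p$-th absolute powers of the $k$-th order differences of $X$ at step $\Delta_n$ estimates a multiple of $\int_0^t|\sigma_s|^pds$. Building on \cite{BCP11,BCP13}, Corcuera, Hedevang, Pakkanen and Podolskij \cite[Theorems 3.2 and 4.5]{CHPP} give the associated central limit theorem, without and with gaps. They assume that $\sigma$ is H\"older continuous of order $\gamma$ with
\begin{equation}\label{old}
\gamma(p\wedge1)>1/2,
\end{equation}
and that $\alpha<0$ if $k=1$. Condition \eqref{old}, which is still used in \cite{BPS,MPVP}, excludes diffusions, rough volatility models and all powers $p\le1/2$.

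Two relaxations are known in related models. For smooth test functions, $\sigma$ may be a continuous It\^o semimartingale; see \cite{C20,CDL,CDM}. For the stochastic heat equation, Chong \cite{C19} allows $\sigma$ to be a smooth function of the solution, provided that the solution has regularity in $(1/4,1/2)$ and the test function is $C^4$. At regularity $1/4$ he announces a bias for $p\geq4$ and none for $p=2$. The index $1/4$ also separates the regimes for weighted variations of fractional Brownian motion and for processes controlled by it \cite{NNT,LT,LW}. Motivated by \cite{CHLRS}, the authors of \cite[Section 3]{CDL} and \cite[Section 2]{CDM} conjecture that their central limit theorems for quadratic functionals survive rough volatility.

One would like the central limit theorem to hold with no condition on $\sigma$. We show that this is false, and we identify the obstructions.
\begin{itemize}
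\item[(a)] For $p=2$ there is just one. The theorem holds for \emph{every} $\sigma$ and all $\alpha<k-3/4$ after subtracting an aliasing term, which measures the resonance of $\sigma$ with the sampling grid. This term is negligible for semimartingales with jumps and for Volterra models of every Hurst index. For $\alpha>-1/4$ it is negligible for every $\sigma$, unless $1/\Delta_n$ lies in an exceptional set of density zero.
\item[(b)] For every $p>0$ and positive $\sigma$, condition \eqref{old} can be replaced by $\gamma>1/4$ and a symmetry condition, again for all $\alpha<k-3/4$. The symmetry condition follows from \eqref{old}, and it holds for smooth functions of solutions of stochastic Volterra equations, with arbitrary leverage.
\item[(c)] The exponent $1/4$ is optimal for every $p\ne2$, even when $\sigma$ is independent of $W$. Neither the aliasing term nor the symmetry condition can be dropped. Below $1/4$, sufficiently large gaps restore the central limit theorem.
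\end{itemize}
Part (a) confirms the conjecture above for the quadratic variation of a purely fractional process. We do not treat the mixed models of \cite{CDL,CDM}.

The proof rests on one estimate for conditional expectations, Lemma \ref{key}. We obtain it by applying It\^o's formula along the heat semigroup, as in the decomposition formula of Al\`os \cite{A}, with a reference variance that is updated at dyadic times. This copes with the singularity of $|x|^p$ for all $p>0$. The estimate is then combined with a maximal inequality of McLeish's type \cite{M} and with the blocking argument of \cite{BCP09}.

Section \ref{definition} contains the assumptions and verifies them for rough models. The limit theorems and counterexamples are stated in Section \ref{limit}. Section \ref{statistics} deals with the estimation of $\alpha$ and with gaps. The longer proofs are in the appendices.

\section{Definitions and preliminary properties}\label{definition}

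We work on a filtered space $(\Omega,\f,(\f_t)_{t\in\R},\PP)$ satisfying the usual conditions and carrying an $(\f_t)$-white noise $W$. In \eqref{x}, $g\in L^2(\R)$ vanishes on $(-\infty,0]$, and $\int_{-\infty}^tg(t-s)^2\sigma_s^2ds<\infty$ a.s.\ for all $t$. The Gaussian core $G$ is the process \eqref{x} with $\sigma\equiv1$. We fix $T>0$, $k\in\N$ and $p>0$, and write $\rho=|\sigma|^p$. The $p$-th absolute moment of $\mathcal N(0,1)$ is $m_p$, the $L^q$-norm is $\|\cdot\|_q$, and $\lesssim$ denotes an inequality up to a constant. For $v=1,2$ put
\[
\Delta^{n,v}_{i,k}X=\sum_{j=0}^k(-1)^j\binom kjX_{(i-vj)\Delta_n},\qquad
\tau_{n,v}=\|\Delta^{n,v}_{i,k}G\|_2 .
\]
To cover gaps as well, let $u_n\in\N$ satisfy either $u_n\equiv1$ or $u_n\to\infty$, and assume that $\delta_n:=u_n\Delta_n\to0$. With $I_{n,1}=u_n\Z$ and $I_{n,2}=[u_n/2]+u_n\Z$, the power variation and its limit are
\[
\bar V^{n,v}_t=\delta_n\tau_{n,v}^{-p}\sum_{i\in I_{n,v},\ vk\le i\le t/\Delta_n}|\Delta^{n,v}_{i,k}X|^p,
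\qquad V_t=m_p\int_0^t\rho_s\,ds .
\]
The rescaled kernel
\[
h_{n,v}(x)=\Delta_n^{1/2}\tau_{n,v}^{-1}\sum_{j=0}^k(-1)^j\binom kj g\big((x-vj)\Delta_n\big)
\]
has norm one in $L^2(\R)$. We define the \emph{aliasing term} by
\begin{equation}\label{alias}
A^{n,v}_t=m_p\int_0^t\big(w_{n,v}(s)-1\big)\rho_s\,ds,\qquad
w_{n,v}(s)=u_n\sum_{i\in I_{n,v}}h_{n,v}(i-s/\Delta_n)^2 .
\end{equation}
The function $w_{n,v}$ has period $\delta_n$ and mean one. For first order increments of Brownian motion without gaps it is constant, which is why no such term occurs for the quadratic variation of a semimartingale \cite[Theorem 5.4.2]{JP}.

\subsection{Main assumptions}

\noindent(B1): For some $\alpha\in(-\frac12,k-\frac12)$ we have $g(x)=x^\alpha L_g(x)$, where $L_g$ is positive near $0$ and slowly varying at $0$. The function $g$ is $C^k$ on $(0,\infty)$, and $|g^{(j)}(x)|\lesssim x^{-j}g(x)$ for small $x$ and $1\le j\le k$. For some $x_1>0$, $|g^{(k)}|$ is non-increasing and square integrable on $(x_1,\infty)$, and $\int_{x_1}^\infty g^{(k)}(s)^2\sigma_{-s}^2ds<\infty$ a.s.

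\medskip
By Karamata's theorem \cite{BGT}, (B1) follows from assumption (A1) of \cite{CHPP}, with the integrability condition there read at $t=0$. We make no assumption on the variogram. Set
\[
\theta_0=k-\alpha-\tfrac12>0,\qquad
\bar p=\begin{cases}2&\text{if $\inf_{[0,T]}\sigma>0$ a.s.},\\ p\wedge2&\text{otherwise.}\end{cases}
\]
Let $\f_s^{\ev}$ be generated by $\f_s$ and the variables $|\int_s^\infty\phi\,dW|$, $\phi\in L^2(\R)$. Thus $\f_s^{\ev}$ knows the future noise up to sign. In the next three conditions, $0\le s\le r<t\le T$.

\medskip\noindent(B2-$\gamma$), $\gamma\in(0,1]$: \ $\|\sigma_t-\sigma_r\|_q\le C_q(t-r)^\gamma$ for all $q<\infty$.

\medskip\noindent(B3-$\beta$), $\beta>0$: \ For $q=4/(p\wedge1)$,
\[
\big\|\E[\sigma_t-\sigma_r\,|\,\f^{\ev}_s]-\E[\sigma_t-\sigma_r\,|\,\f_s]\big\|_q\lesssim(t-r)^\beta(t-s)^\beta .
\]

\noindent(B4): \ $\E\sup_{[0,T]}\rho^2<\infty$ and, for some $\kappa>1/2$,
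\[
\big\|\E[\rho_t-\rho_r\,|\,\f_s]\big\|_2\lesssim\Big(\frac{t-r}{t-s}\Big)^{\kappa}.
\]

These conditions are understood locally. That is, it suffices that $\sigma$ (or $\rho$, for (B4)) agrees on $[0,T]$, with probability arbitrarily close to one, with adapted c\`adl\`ag processes satisfying them with fixed exponents.

The symmetry condition (B3) is modelled on the notion of a controlled path \cite{Gu}. It says that the leading part of an increment of $\sigma$ is odd in the noise. It holds for every $\beta$ if $\sigma$ is deterministic, and (B2-$\gamma$) always implies (B3-$\gamma/2$). Condition (B4) concerns forecasts of $\rho$ rather than its paths. It follows from (B2-$\gamma$) with \eqref{old}. It also holds if $\rho$ is locally the sum of a square integrable martingale and a Lipschitz process, which covers the usual It\^o semimartingale models with jumps.

\subsection{Rough intermittency models}

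Let $B'$ be a multidimensional $(\f_t)$-Brownian motion with first coordinate $W([0,\cdot])$, and let $\gamma\in(0,1)$. Consider a continuous $\R^d$-valued process
\begin{equation}\label{volterra}
U_t=U^0_t+\int_0^tK(t-s)\big(\mu_s\,ds+\varsigma_s\,dB'_s\big),\qquad t\in[0,T].
\end{equation}
We assume that the matrix-valued kernel $K$ is $C^1$ on $(0,T]$ with $|K(x)|+x|K'(x)|\lesssim x^{\gamma-1/2}$, and put $K=0$ on $(-\infty,0]$. The curve $U^0$ is $\f_0$-measurable and absolutely continuous, with $\|U^0_0\|_q+t^{1-\gamma}\|\dot U^0_t\|_q\le C_q$ for all $q$. The progressive processes $\mu,\varsigma$ have bounded moments of all orders.

\begin{prop}\label{models}
\begin{itemize}
\item[(i)] If $d=1$ and $\sigma^2=U$ on $[0,T]$, then (B4) holds for $p=2$.
\item[(ii)] Let $\mu_s=\mu(U_s)$ and $\varsigma_s=\varsigma(U_s)$ with Lipschitz functions $\mu,\varsigma$, and let $\sigma=\varphi(U)$ on $[0,T]$ with $\varphi\in C^2$. Then (B2-$\gamma$) and (B3-$\gamma$) hold. If $\varphi>0$ or $p\ge1$, then (B4) holds too.
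\end{itemize}
\end{prop}

Part (i) covers the rough Heston model. Part (ii) covers lognormal models and multiplicative models, in which $X$ is a coordinate of $U$.

\begin{proof}
The function $D(z)=K(t-z)-K(r-z)$ has $L^2(0,t)$-norm $O((t-r)^\gamma)$ and $L^1(0,t)$-norm $O((t-r)^{(1+\gamma)/2})$. Hence $U$ is $\gamma$-H\"older in every $L^q$, and $\sup_{[0,T]}|U|$ has all moments. For fixed $s$, the $\f_s$-measurable curve
\[
Y(z)=U^0_{s+z}+\int_0^sK(s+z-z')(\mu_{z'}dz'+\varsigma_{z'}dB'_{z'})
\]
satisfies $\|Y(z)-Y(z')\|_2\lesssim|z-z'|(z\wedge z')^{\gamma-1}$. In (B4) we may assume $t-s\le2(r-s)$, as the bound is trivial otherwise. Part (i) now follows from
\[
\E[U_t-U_r|\f_s]=Y(t-s)-Y(r-s)+\int_s^tD(z)\E[\mu_z|\f_s]\,dz .
\]

For (ii), localize so that $\varphi$ and its first two derivatives are bounded, and $\inf\varphi>0$ if $\varphi>0$. Then (B2-$\gamma$) is clear. Up to an error $O((t-r)^\gamma(t-s)^\gamma)$ in every $L^q$, the increment $\sigma_t-\sigma_r$ equals $\nabla\varphi(U_s)(U_t-U_r)$. Up to an error of the same size, this is the sum of an $\f_s$-measurable variable and $\nabla\varphi(U_s)\int_s^tD(z)\varsigma(U_s)dB'_z$. Changing the sign of the increments of $B'$ after time $s$ shows that the last term has conditional mean zero given $\f_s^{\ev}$. This proves (B3-$\gamma$).

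For (B4) we dilate time. Put $\lambda=t-s$ and $\lambda'=r-s$. The process $U^\lambda_x=U_{s+\lambda x}$, $x\in[0,1]$, solves
\[
U^\lambda_x=Y(\lambda x)+\int_0^xK(\lambda(x-z))\big(\lambda\mu(U^\lambda_z)dz+\lambda^{1/2}\varsigma(U^\lambda_z)dB^\lambda_z\big),
\]
where $B^\lambda$ is a Brownian motion independent of $\f_s$. Let $\tilde U$ solve the equation with $\lambda'$ in place of $\lambda$, but driven by the same $B^\lambda$. By Picard iteration, $\tilde U_1$ and $U_r$ have the same law given $\f_s$. Put $\epsilon=(\lambda-\lambda')/\lambda\le1/2$. The free terms of the two equations differ by $O(\epsilon)$ in $L^2$, and their kernels differ by $O(\epsilon x^{\gamma-1/2})$. So $e(x)=\|U^\lambda_x-\tilde U_x\|_2^2$ satisfies $e(x)\lesssim\epsilon^2+\int_0^x(x-z)^{2\gamma-1}e(z)dz$, and the singular Gronwall lemma gives $e(1)\lesssim\epsilon^2$. Since $|\varphi|^p$ is Lipschitz, (B4) holds with $\kappa=1$.
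\end{proof}

\section{Limit theory for power variations}\label{limit}

In this section $u_n\equiv1$. We write $\stab$ for stable convergence in $\mathbb D^2([0,T])$ with the uniform topology, and $\ucp$ for uniform convergence on $[0,T]$ in probability. The process $B$ is a two-dimensional Brownian motion independent of $\f$, defined on an extension of the space.

Let $h_v$ be the positive multiple of $\sum_{j=0}^k(-1)^j\binom kj(x-vj)_+^\alpha$ with norm one in $L^2(\R)$, and let $G^v_j=\int h_v(j-s)W(ds)$. For $\alpha<k-3/4$ define the $2\times2$ matrix $\Lambda_p$ by
\[
\Lambda_p^{vv'}=\sum_{j\in\Z}\mathrm{cov}\big(|G^v_0|^p,|G^{v'}_j|^p\big).
\]
For $|\alpha|<1/2$ the $G^v_j$ are normalized differences of fractional Brownian motion with Hurst index $\alpha+1/2$, so this is the covariance matrix of \cite[Theorem 3.2]{CHPP}.

\begin{theo}\label{main}
Assume (B1) and one of the following conditions:
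\begin{itemize}
\item[(a)] $p=2$ and $\alpha<k-3/4$;
\item[(b)] (B2-$\gamma$) and (B3-$\beta$) hold with $\beta>1/4$, $\bar p\gamma>1/2$ and $\bar p\theta_0>1/2$.
\end{itemize}
Then
\begin{equation}\label{clt0}
\Delta_n^{-1/2}\big(\bar V^{n,v}_t-V_t-A^{n,v}_t\big)_{v=1,2}\stab\int_0^t|\sigma_s|^p\Lambda_p^{1/2}dB_s .
\end{equation}
\end{theo}

If $\sigma$ is positive or $p\ge2$, condition (b) reads $\beta,\gamma>1/4$ and $\alpha<k-3/4$. For $k=1$ this is the full range $\alpha+1/2<3/4$ in which the theorem holds for fractional Brownian motion \cite{BM}. Next we give two criteria for discarding the aliasing term.

\begin{prop}\label{noalias}
Assume (B1). Then $\Delta_n^{-1/2}A^{n,v}\ucp0$ in each of the following cases.
\begin{itemize}
\item[(i)] Condition (B4) holds.
\item[(ii)] We have $\alpha>-1/4$, the process $\sigma$ is arbitrary, and $1/\Delta_n\notin\mathcal E$ for all $n$. Here $\mathcal E\subset[1,\infty)$ is a deterministic set, which depends on the model and satisfies $\int_{\mathcal E}d\lambda/\lambda<\infty$.
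\end{itemize}
\end{prop}

Combining these results with Proposition \ref{models} gives the central limit theorem in its usual form.

\begin{cor}\label{cor}
If the conditions of Theorem \ref{main} and one of the conditions of Proposition \ref{noalias} hold, then
\begin{equation}\label{clt}
\Delta_n^{-1/2}\big(\bar V^{n,v}_t-V_t\big)_{v=1,2}\stab\int_0^t|\sigma_s|^p\Lambda_p^{1/2}dB_s .
\end{equation}
In particular, under (B1) with $\alpha<k-3/4$, \eqref{clt} holds
\begin{itemize}
\item[(i)] for $p=2$, $\alpha>-1/4$ and every $\sigma$, at all frequencies outside $\mathcal E$;
\item[(ii)] for $p=2$ and all models of Proposition \ref{models}, whatever the value of $\gamma$;
\item[(iii)] for all $p>0$ and the models of Proposition \ref{models}(ii) with $\varphi>0$ and $\gamma>1/4$.
\end{itemize}
\end{cor}

\begin{rem}\label{compare}
Condition (B2-$\gamma$) with \eqref{old} implies (B4), $\bar p\gamma>1/2$ and (B3-$\beta$) with $\beta=\gamma/2>1/4$. Hence Corollary \ref{cor} contains \cite[Theorem 3.2]{CHPP}, except when $k=1$, $p\le1/(1-2\alpha)$ and $\sigma$ may vanish. In that corner the statement is false without a further hypothesis. Indeed, take $g(x)=x^\alpha e^{-x}$ and a smooth deterministic $\sigma$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then $X$ is smooth on $[0,T]$, $V=A^{n,v}=0$, and $\bar V^{n,1}_t\sim c\Delta_n^{p\theta_0}\int_0^t|X^{(k)}_s|^pds$ with $c>0$. So \eqref{clt0} and \eqref{clt} fail whenever $p\theta_0\le1/2$. \qed
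\end{rem}

The next theorem exhibits the three other obstructions.

\begin{theo}\label{sharp}
Let $g$ satisfy (B1) with $\alpha<k-3/4$, and let $T=1$ and $\Delta_n=1/n$. On a suitable filtered space there are continuous processes $\sigma$, bounded and bounded away from zero, with the following properties.
\begin{itemize}
\item[(i)] For any $p>0$ and $0<|\alpha|<1/2$: $\sigma$ is deterministic and $\frac12$-H\"older, and \eqref{clt} fails.
\item[(ii)] For any $p\ne2$ and $0<\gamma\le1/4$: $\sigma$ is independent of $W$ and satisfies (B2-$\gamma$), (B3-$\gamma$) and (B4), and both \eqref{clt0} and \eqref{clt} fail.
\item[(iii)] For $p=4$ and any $\gamma\in(1/4,1/2)$: $\sigma$ is stationary and satisfies (B2-$\gamma$), and \eqref{clt0} fails.
\end{itemize}
\end{theo}

\begin{rem}
By (i), no H\"older condition of order $1/2$ or less suffices by itself, even for $p=2$. By (ii), $p=2$ is the only power for which \eqref{clt0} holds for all $\sigma$. We do not claim that (B3) or (B4) is necessary for a given $\sigma$, nor that Proposition \ref{noalias}(ii) extends to $\alpha\le-1/4$. We also do not identify the limit that replaces \eqref{clt} when $p\neq2$ and $\gamma\le1/4$. \qed
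\end{rem}

\section{Estimation of the smoothness parameter}\label{statistics}

Let $k=2$ and $g(x)=x^\alpha e^{-\lambda x}$ with $\lambda>0$. The change-of-frequency estimator is
\[
\hat\alpha_{n,t}=\frac1p\log_2\frac{\sum_{4\le i\le t/\Delta_n}|\Delta^{n,2}_{i,2}X|^p}{\sum_{2\le i\le t/\Delta_n}|\Delta^{n,1}_{i,2}X|^p}-\frac12 .
\]

\begin{prop}\label{est}
Let $\alpha\in(-\frac12,\frac12)$ and $t\in(0,T]$. Assume the conditions of Corollary \ref{cor}, and that $V_t>0$ a.s. Then, stably in law,
\[
\Delta_n^{-1/2}(\hat\alpha_{n,t}-\alpha)\longrightarrow\frac{1}{p\,V_t\log2}\,(-1,1)\int_0^t|\sigma_s|^p\Lambda_p^{1/2}dB_s .
\]
\end{prop}

\begin{proof}
With $H=\alpha+1/2$, the covariance function of $G$ is a multiple of $(\lambda t)^HK_H(\lambda t)$, where $K_H$ is the modified Bessel function. Its power series shows that
\[
R(t):=\E(G_t-G_0)^2=c_1t^{2H}+c_2t^2+O(t^{2H+2}),\qquad c_1>0 .
\]
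The quadratic term cancels in $\tau_{n,v}^2=4R(v\Delta_n)-R(2v\Delta_n)$, so $\tau_{n,2}/\tau_{n,1}=2^H+O(\Delta_n^2)$. Therefore $\hat\alpha_{n,t}-\alpha=p^{-1}\log_2(\bar V^{n,2}_t/\bar V^{n,1}_t)+O(\Delta_n^2)$, and the delta method applies.
\end{proof}

\begin{rem}
The cancellation just used is familiar for Gaussian processes; see \cite{KW}. It shows that the bias in \cite[(4.4)]{CHPP} is not of the exact order stated there, which belongs to first order differences. For this kernel no gaps are needed when $\alpha\in[\frac14,\frac12)$. The value $\alpha=-1/6$ of Kolmogorov's law exceeds $-1/4$. So for $p=2$ and this value, Proposition \ref{est} applies to every intermittency process with $V_t>0$, at almost all frequencies. \qed
\end{rem}

Gaps, which go back to \cite{LR}, are useful for a different purpose: they absorb the bias caused by very rough intermittency. Call $\chi\in(0,1)\setminus\{\frac12\}$ \emph{admissible} if either $p=2$ and $\chi<2\theta_0$, or (B2-$\gamma$) and (B3-$\beta$) hold with
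\[
\chi\le\min(2\beta,\bar p\gamma),\qquad \chi<\bar p\theta_0 .
\]

\begin{theo}\label{gaps}
Assume (B1), let $u_n\to\infty$, and suppose that $\Delta_n^\chi=o(\delta_n^{1/2})$ for an admissible $\chi$. Then
\[
\delta_n^{-1/2}\big(\bar V^{n,v}_t-V_t-A^{n,v}_t\big)_{v=1,2}\stab\sqrt{m_{2p}-m_p^2}\int_0^t|\sigma_s|^pdB_s .
\]
Under (B4) the term $A^{n,v}$ may be omitted.
\end{theo}

Under the conditions of Theorem \ref{main} some $\chi>1/2$ is admissible, and the gaps are then arbitrary. This contains \cite[Theorem 4.5]{CHPP}, with the exception noted in Remark \ref{compare}; the statistics there differ from ours by a bounded number of summands. Now let $\sigma=\varphi(U)$ be as in Proposition \ref{models}(ii), with $\varphi>0$, $\gamma<1/4$ and $\alpha<k-3/4$. Then $\chi=2\gamma$ is admissible, so the central limit theorem holds for all $p>0$ as soon as $u_n\Delta_n^{1-4\gamma}\to\infty$. For $p\ne2$, the proof of Theorem \ref{sharp}(ii) shows that this condition on the gaps cannot be weakened.

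\appendix
\section{Proof of Theorems \ref{main} and \ref{gaps}}

Fix an admissible $\chi$ with $\Delta_n^\chi=o(\delta_n^{1/2})$. For Theorem \ref{main}, any admissible $\chi>1/2$ will do. Choose $\theta<\theta_0$ with $\chi<\bar p\theta$, and put $\eta=\chi/\bar p$. Then $\chi/2\le\eta<\theta$, and $\eta\le\gamma$ if $p\neq2$. All estimates are for large $n$.

\subsection{Preliminaries}

\begin{lem}\label{kernel}
We have $h_{n,v}\to h_v$ in $L^2(\R)$, and $\int_\ell^\infty h_{n,v}^2\lesssim\ell^{-2\theta}$ for $1\le\ell\lesssim1/\Delta_n$.
\end{lem}

\begin{proof}
The function $f_n(x)=\sum_j(-1)^j\binom kjg((x-vj)\Delta_n)/g(\Delta_n)$ is proportional to $h_{n,v}$, and converges pointwise to a positive multiple of $h_v$. For every $\eps>0$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give $g(\Delta_n)\gtrsim\Delta_n^{\alpha+\eps}$, and $g(x\Delta_n)/g(\Delta_n)\lesssim x^{\alpha-\eps}\vee x^{\alpha+\eps}$ for small $x\Delta_n$. This yields a square integrable majorant on $(0,vk+1]$. For $x>vk+1$,
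\begin{equation}\label{spline}
f_n(x)=\frac{(v\Delta_n)^k}{g(\Delta_n)}\int g^{(k)}\big((x-z)\Delta_n\big)\pi(dz),
\end{equation}
where $\pi$ is a probability measure on $[0,vk]$. Taking $\eps\le\theta_0-\theta$, we get from (B1) that $|f_n(x)|\lesssim x^{-\theta-1/2}$ for $vk+1<x\le1/\Delta_n$. Moreover $\int_{1/\Delta_n}^\infty f_n^2\lesssim\Delta_n^{2k-1}g(\Delta_n)^{-2}\lesssim\Delta_n^{2\theta}$. Both claims follow by dominated convergence.
\end{proof}

\emph{Localization.} We may change $\sigma$ on an event of small probability. On $(-\infty,-x_1)$ we multiply $\sigma_s$ by the indicator of $\{\int_{-\infty}^sg^{(k)}(-r)^2\sigma_r^2dr\le C\}$, and on $[-x_1,0)$ we truncate it. On $[0,T]$ we replace $\sigma$ by $\psi(\sigma)$, where $\psi$ is smooth, bounded with bounded derivatives, and equal to the identity on a large compact interval. In the positive case we take this interval inside $(0,\infty)$ and $\inf\psi>0$. If $\psi'$ is bounded and H\"older of order $a\in[0,1]$, then
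\begin{equation}\label{taylor}
|\psi(\sigma_t)-\psi(\sigma_r)-\psi'(\sigma_s)(\sigma_t-\sigma_r)|\lesssim|\sigma_t-\sigma_r|\big(|\sigma_t-\sigma_s|+|\sigma_r-\sigma_s|\big)^a .
\end{equation}
With $a=1$ this shows that (B3) persists with exponent $\beta\wedge\gamma$, so $\chi$ remains admissible. From now on $\sigma$ is bounded on $[-x_1,T]$, and bounded away from zero on $[0,T]$ in the positive case.

Write $\E_s$ and $\E^{\ev}_s$ for conditioning on $\f_s$ and $\f^{\ev}_s$, and put $\nu=(p\wedge1)/4$. For $p\ne2$ we have
\begin{equation}\label{rho}
\|\rho_t-\rho_r\|_{1/\nu}\lesssim(t-r)^{\chi/2},\qquad
\|(\E_s^{\ev}-\E_s)(\rho_t-\rho_r)\|_{1/\nu}\lesssim(t-r)^{\chi/2}(t-s)^{\chi/2}.
\end{equation}
If $\bar p<1$, this follows from $|\rho_t-\rho_r|\le|\sigma_t-\sigma_r|^p$. Otherwise apply \eqref{taylor} with $\psi=|\cdot|^p$ and $a=\bar p-1$. The remainder is then of order $(t-r)^\gamma(t-s)^{(\bar p-1)\gamma}\le((t-r)(t-s))^{\bar p\gamma/2}$.

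\emph{Rescaling.} We now measure time in units of $\Delta_n$, keeping the symbols $\sigma,\rho,\E_s$, and $W$ for the rescaled white noise. We write $h=h_{n,v}$. For $vk\le i\le T/\Delta_n$ and $s\le i$ let
\begin{gather*}
M_s=\int_{-\infty}^sh(i-r)\sigma_rW(dr),\qquad Q_s=\int_{-\infty}^sh(i-r)^2\sigma_r^2dr,\\
\Gamma_s=\int_{-\infty}^sh(i-r)W(dr),\qquad y_s=\int_s^ih(i-r)^2dr .
\end{gather*}
Then $M_i=\Delta^{n,v}_{i,k}X/\tau_{n,v}$, $\mathrm{var}\,\Gamma_s=1-y_s$, and $y_s>0$ for $s<i$. By Lemma \ref{kernel}, $y_{i-1}\ge2y_*$ for a constant $y_*>0$. Furthermore
\begin{equation}\label{tail}
Q_s\lesssim\big(1\vee(i-s)\big)^{-2\theta},\qquad0\le s\le i .
\end{equation}
For $r\ge-x_1/\Delta_n$ this comes from Lemma \ref{kernel}. By \eqref{spline} and the monotonicity of $|g^{(k)}|$, the more distant past contributes $O(\Delta_n^{2\theta})$. Burkholder's inequality gives the corresponding bounds for all moments of $M_s$.

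Define $D_i=|M_i|^p-m_p\int_0^ih(i-s)^2\rho_sds$. Uniformly in $t\le T$,
\begin{equation}\label{edge}
\bar V^{n,v}_t-V_t-A^{n,v}_t=\delta_n\sum_{i\in I_{n,v},\ vk\le i\le t/\Delta_n}D_i+O(\delta_n+\Delta_n^\chi).
\end{equation}
Indeed, the indices $i<vk$ contribute $O(\delta_n)$ to $V_t+A^{n,v}_t$. The indices $i>t/\Delta_n$ contribute at most a constant times $\delta_n\int h(x)^2\big(1+(x\wedge(T/\Delta_n))/u_n\big)dx\lesssim\delta_n+\Delta_n^\chi$.

\subsection{The key estimate}

For $Z\sim\mathcal N(0,1)$, $y,a\ge0$ and $x\in\R$, put
\[
\Phi(y,x)=\E|x+\sqrt yZ|^p,\qquad\Theta(y,x,a)=\Phi(y,x)-\Phi(y+a,0),\qquad\Psi=\partial_y\Theta .
\]
The functions $\Theta$ and $\Psi$ are even in $x$ and vanish at $x=a=0$. Under $(y,x,a)\mapsto(c^2y,cx,c^2a)$ they are multiplied by $c^p$ and $c^{p-2}$ respectively. The heat equation gives $\frac12\partial_x^2\Theta+\partial_a\Theta=\Psi$, and the semigroup property gives $\E\Psi(y,\sqrt aZ,a)=0$. In the next lemma, $P$ denotes a fixed power of $1+|x|+|x'|+a+a'$.

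\begin{lem}\label{heat}
(i) For $y$ in a compact subset of $(0,\infty)$ and $F\in\{\Theta,\Psi\}$,
\[
|F(y,x,a)-F(y,x',a')|\lesssim\big((|x|+|x'|)|x-x'|+|a-a'|\big)P .
\]
(ii) For $y\in(0,1]$ we have $|\Psi(y,x,a)|\lesssim y^{\nu-1}P$ and
\[
|\Psi(y,x,a)-\Psi(y,x',1-y)|\lesssim y^{\nu-1}\big(|x-x'||x'|^{2\nu-1}+|a-1+y|\big)P .
\]
\end{lem}

\begin{proof}
Part (i) follows from smoothness, polynomial growth and evenness. For (ii), split $|\cdot|^p$ into a compactly supported part and a smooth part. This shows that $|\partial_x^m\Phi(1,x)|\lesssim(1+|x|)^{p-m}$. By scaling, and since $p\ge4\nu$,
\[
|\partial_x^m\Phi(y,x)|\lesssim(\sqrt y+|x|)^{4\nu-m}P,\qquad m=2,3 .
\]
Recall that $\Psi=\frac12\partial_x^2\Phi(y,x)-\frac p2m_p(y+a)^{p/2-1}$. The first bound follows. For the second, let $d=|\partial_x^2\Phi(y,x)-\partial_x^2\Phi(y,x')|$. If $|x-x'|\le|x'|/2$, then
\[
d\lesssim|x-x'|(\sqrt y+|x'|)^{4\nu-3}P\le y^{\nu-1}|x-x'||x'|^{2\nu-1}P .
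\]
Otherwise we interpolate between $d\lesssim y^{2\nu-1}P$ and $d\lesssim|x-x'|y^{2\nu-3/2}P$. This gives $d\lesssim y^{\nu-1}|x-x'|^{2\nu}P$, which again suffices. Finally $|(y+a)^{p/2-1}-1|\lesssim y^{\nu-1}|y+a-1|P$, as one sees by treating $y+a\ge1/2$ and $y+a<1/2$ separately.
\end{proof}

\begin{lem}\label{key}
For $vk\le i\le T/\Delta_n$ and $1\le L\le i$ we have $\|\E_{i-L}D_i\|_2\lesssim L^{-\chi}$.
\end{lem}

\begin{proof}
If $p=2$, then $\E_{i-L}D_i=M_{i-L}^2-Q_{i-L}+Q_0$, and \eqref{tail} gives the claim. Let $p\ne2$. We may assume that $L=2^J$. The letter $\xi$ stands for nonnegative random variables, changing from place to place, whose moments of every order are bounded uniformly in all indices. For $j\ge0$ put
\[
t_{-1}=i,\qquad t_j=i-2^j,\qquad\eps_j=(2^j/i)^\eta,\qquad c_j=(\sigma_{t_j}^2+\eps_j^2)^{1/2}.
\]

\emph{Step 1: It\^o's formula.} Let $Z^j_s=\Theta(c_j^2y_s,M_s,Q_s)$ for $s\in[t_j,t_{j-1}]$, $0\le j\le J$. Then $Z^0_i=|M_i|^p-m_pQ_i^{p/2}$, and
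\[
dZ^j_s=\partial_x\Phi(c_j^2y_s,M_s)\,dM_s+\Psi(c_j^2y_s,M_s,Q_s)(\sigma_s^2-c_j^2)h(i-s)^2ds .
\]
For $s<i$ the stochastic integral is a true martingale. We can let $s\uparrow i$ in $L^1$, by Lemma \ref{heat}(ii) and because $\int y_s^{\nu-1}h(i-s)^2ds\le1/\nu$. At $s=t_{j-1}$, $j\geq1$, we have
\[
Z^{j-1}_s-Z^j_s=y_s(c_{j-1}^2-c_j^2)\int_0^1\Psi\big(((1-z)c_j^2+zc_{j-1}^2)y_s,M_s,Q_s\big)dz .
\]
Consequently $\E_{t_J}[Z^0_i]-Z^J_{t_J}$ is a sum over $j\le J$ of integrals of variables $y_s^{1-\nu}\E_{t_J}H$, against deterministic measures of total mass at most $1+1/\nu$ for each $j$. Here
\[
H=\Psi(c^2y_s,M_s,Q_s)\big(\sigma_s^2-\sigma_{t_j}^2-e\big),\qquad s\in[t_j,t_{j-1}],\quad s<i,\quad0\le e\le\eps_j^2,
\]
and either $c=c_j$, or $s=t_{j-1}$ and $c$ lies between $c_j$ and $c_{j-1}$. We shall prove that
\begin{equation}\label{goal}
\|\E_{t_J}H\|_2\lesssim y_s^{\nu-1}\,2^{-j(\theta-\chi/2)}L^{-\chi},
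\end{equation}
which is summable in $j$.

\emph{Step 2: freezing the intermittency.} Abbreviate $\ell=2^j$, $\eps=\eps_j$, $b=\sigma_{t_j}$, $y=y_s$ and $\omega=\eps/c_j\le1$. Since $\Delta_n\le T/i$, (B2) gives $|\sigma_s-b|\le\eps\xi$. Also $|\Gamma_s|\le\ell^{-\theta}\xi$ and $1-y\lesssim\ell^{-2\theta}$. We claim that
\begin{equation}\label{freeze}
|M_s-b\Gamma_s|\le\eps\ell^{-\theta}\xi,\qquad R_s:=\int_{-\infty}^sh(i-r)^2(\sigma_r-b)^2dr\le\eps^2\ell^{-2\theta}\xi .
\end{equation}
Split $[0,s]$ at the points $t_m$, $m\ge j$. On the piece with left endpoint $t'=t_m\vee0$, write $\sigma_r-b=(\sigma_r-\sigma_{t'})+(\sigma_{t'}-b)$. By the Burkholder and H\"older inequalities, this piece contributes $O(2^{-m\theta}\eps_m)$ to $M_s-b\Gamma_s$ in every $L^q$. These bounds sum to $O(\ell^{-\theta}\eps)$ because $\eta<\theta$. The half-line $(-\infty,0]$ contributes $O(i^{-\theta})$, and $i^{-\theta}\le\ell^{-\theta}\eps$. The same splitting bounds $R_s$. By the Cauchy--Schwarz inequality we also get $|Q_s-b^2(1-y)|\le c_j\eps\ell^{-2\theta}\xi$.

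Next, $c\ge\eps/2$ and $|c-|b||+|c-c_j|\le\eps\xi$, so $c/c_j+c_j/c\le\xi$. Put $x=\pm M_s/c$, with the sign of $b$ (plus if $b=0$), and $a=Q_s/c^2$. Then
\begin{equation}\label{xa}
|x-\Gamma_s|\le\omega\ell^{-\theta}\xi,\qquad|a-(1-y)|\le\omega\ell^{-2\theta}\xi .
\end{equation}
By homogeneity $H=\Psi(y,x,a)\Pi$, where $\Pi=c^{p-2}(\sigma_s^2-b^2-e)$. Moreover
\begin{equation}\label{pi}
|\Pi|\le c_j^p\omega\xi,\qquad\big|\Pi-\tfrac2p(\rho_s-\rho_{t_j})\big|\le c_j^p\omega^2\xi .
\end{equation}
To see the second bound, note that $z=(\sigma_s^2+\eps^2)^{1/2}$ satisfies $z/c_j+c_j/z\le\xi$ and $|z-c_j|\le\eps\xi$. Expand $(z^2)^{p/2}$ to first order around $c_j^2$. Then use $|z^p-\rho_s|\lesssim z^{p-2}\eps^2$, $|c_j^p-\rho_{t_j}|\lesssim c_j^{p-2}\eps^2$ and $|(c/c_j)^{p-2}-1|\le\omega\xi$. Finally, the definition of $\bar p$ and $c_j\geq\eps$ give
\begin{equation}\label{size}
c_j^p\omega^2=c_j^{p-2}\eps^2\lesssim\eps^{\bar p}=(\ell/i)^\chi .
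\end{equation}

\emph{Step 3: second order terms.} Set $\Upsilon=1$ if $y\ge y_*$, and $\Upsilon=1+|\Gamma_s|^{2\nu-1}$ if $y<y_*$. In the second case $j=0$, and given $\f_{t_0}$ the variable $\Gamma_s$ is Gaussian with variance at least $y_*$. Hence $\E_{t_0}\Upsilon^q$ is bounded for each $q<1/(1-2\nu)$. As $1/\nu\geq4$, the conditional H\"older inequality gives, for every random variable $Y$,
\begin{equation}\label{holder}
\big\|\E_{t_0}[\Upsilon\xi|Y|]\big\|_2\lesssim\|Y\|_{1/\nu}.
\end{equation}
Let $\Xi=\Psi(y,\Gamma_s,1-y)$. We apply Lemma \ref{heat}(i) if $y\ge y_*$ and Lemma \ref{heat}(ii) otherwise. With \eqref{xa} this gives
\[
|\Xi|\le y^{\nu-1}\ell^{-2\theta}\xi,\qquad|\Psi(y,x,a)-\Xi|\le y^{\nu-1}\ell^{-2\theta}\omega\Upsilon\xi .
\]
Together with \eqref{pi}, \eqref{size} and \eqref{holder}, we obtain
\begin{equation}\label{second}
\big\|\E_{t_J}\big[H-\tfrac2p\Xi(\rho_s-\rho_{t_j})\big]\big\|_2\lesssim y^{\nu-1}\ell^{\chi-2\theta}i^{-\chi}.
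\end{equation}
In the same way, \eqref{xa} and Lemma \ref{heat}(i) give $|Z^J_{t_J}|\le L^{-2\theta}\xi$.

\emph{Step 4: the first order term.} For $j\le m\le J$ let $\Gamma^m=\Gamma_s-\Gamma_{t_m}$ and $\Xi^m=\Psi(y,\Gamma^m,\mathrm{var}\,\Gamma^m)$. Put $\Xi^{j-1}=0$. Lemma \ref{heat} yields
\[
|\Xi-\Xi^m|\le y^{\nu-1}\ell^{-\theta}2^{-m\theta}\Upsilon\xi,\qquad j-1\le m\le J .
\]
The variable $\Xi^m-\Xi^{m-1}$ is centred, independent of $\f_{t_m}$ and $\f^{\ev}_{t_m}$-measurable. Therefore
\[
\E_{t_m}\big[(\Xi^m-\Xi^{m-1})(\rho_s-\rho_{t_j})\big]=\E_{t_m}\big[(\Xi^m-\Xi^{m-1})(\E^{\ev}_{t_m}-\E_{t_m})(\rho_s-\rho_{t_j})\big].
\]
Write $\Xi=\sum_{m=j}^J(\Xi^m-\Xi^{m-1})+(\Xi-\Xi^J)$, and apply \eqref{holder} and \eqref{rho}. The result is
\[
\big\|\E_{t_J}[\Xi(\rho_s-\rho_{t_j})]\big\|_2\lesssim y^{\nu-1}\ell^{-\theta}(\ell/i)^{\chi/2}\Big(\sum_{m=j}^J2^{-m\theta}(2^m/i)^{\chi/2}+L^{-\theta}\Big).
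\]
Since $\chi/2<\theta$ and $L\le i$, this and \eqref{second} prove \eqref{goal}. Thus $\|\E_{t_J}Z^0_i\|_2\lesssim L^{-\chi}$.

\emph{Step 5: the Jensen gap.} It remains to show that $|Q_i^{p/2}-\int_0^ih(i-s)^2\rho_sds|\le i^{-\chi}\xi$. Take $j=0$, so that $b=\sigma_{t_0}$ and $\eps=i^{-\eta}$. Let $z$ range over a bounded set, bounded away from zero in the positive case. There the function $(z^2+\eps^2)^{p/2}$ differs from $|z|^p$ by $O(\eps^{\bar p})$ and has second derivative $O(\eps^{\bar p-2})$. Also $c_0^{p-2}\lesssim\eps^{\bar p-2}$. Hence
\[
\big||z|^p-|b|^p-\tfrac p2c_0^{p-2}(z^2-b^2)\big|\lesssim\eps^{\bar p-2}\big(\eps^2+(|z|-|b|)^2\big).
\]
Apply this to $z=Q_i^{1/2}$, for which $(z-|b|)^2\le R_i$. Apply it also to $z=\sigma_s$, and integrate against $h(i-s)^2ds$ over $[0,i]$. By \eqref{freeze}, which is also valid for $s=i$, both remainders are at most $\eps^{\bar p}\xi$. The main terms agree up to the contribution of $s<0$, which is $O(\eps^{\bar p-2}i^{-2\theta})=O(\eps^{\bar p})$ by \eqref{tail}. As $\eps^{\bar p}=i^{-\chi}$, the proof is complete.
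\end{proof}

\subsection{Passage to the limit}

The following is a dyadic form of McLeish's inequality \cite{M}; compare also \cite{Le}.

\begin{lem}\label{max}
Let $\zeta_1,\dots,\zeta_N$ be adapted to a filtration $(\mathcal G_j)_{j\ge0}$, and let $\chi\in(0,1)$. Suppose that $N^{-1}\sum_j\|\zeta_j\|_2^2\le e^2$ and $\|\E[\zeta_j|\mathcal G_{j-l}]\|_2\le\psi l^{-\chi}$ for $1\le l\le j$. Then
\[
N^{-1/2}\Big\|\max_{m\le N}\Big|\sum_{j\le m}\zeta_j\Big|\Big\|_2\lesssim e+\sum_{l\in\{1,2,4,\dots\},\ l\le N}l^{1/2}\min(e,\psi l^{-\chi})+\psi N^{1/2-\chi}.
\]
\end{lem}

\begin{proof}
Write $E_j$ for conditioning on $\mathcal G_{j\vee0}$. Then
\[
\zeta_j=(\zeta_j-E_{j-1}\zeta_j)+\sum_l(E_{j-l}-E_{j-2l})\zeta_j+E_0\zeta_j .
\]
The first terms are martingale differences. For fixed $l$, the middle terms are martingale differences along each residue class of $j$ modulo $l$. Apply Doob's inequality in each class and the Cauchy--Schwarz inequality over the $l$ classes. Finally $\sum_j\|E_0\zeta_j\|_2\lesssim\psi N^{1-\chi}$.
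\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gaps}]
For $R\in\N$ let $h^R_v$ be $h_v1_{(0,R]}$ normalized in $L^2$, and let $G^{R,v}_i=\int h_v^R(i-s)W(ds)$. In the original time scale put $\rho^R_t=\rho_{[Rt]/R}$. Define
\[
\zeta_i=D_i-\rho^R_{(i-R)^+\Delta_n}\big(|G^{R,v}_i|^p-m_p\big).
\]
If $R\le L\le i$, the subtracted term has conditional mean zero at time $i-L$. If $1\le L<R$ and $L\le i$, its weight is known at time $i-L$, and by Lemma \ref{heat}(i) its conditional mean is $O(L^{-2\theta})$ in $L^2$. Hence Lemma \ref{key} holds for $\zeta_i$, uniformly in $R$.

Let $t\in(0,T)$ be a time at which $\sigma$ is a.s.\ continuous and $Rt\notin\N$, and let $i\Delta_n\to t$. By Lemma \ref{kernel} and \eqref{tail}, $\limsup_n\|M_i-\sigma_tG^{R,v}_i\|_2\lesssim R^{-\theta}$, where $\sigma_t$ refers to the original time scale. Likewise $\int_0^ih(i-s)^2\rho_sds\to\rho_t$ in $L^2$. All moments are bounded, so Fatou's lemma shows that the mean square $e_{n,R}^2$ of the $\zeta_i$ over the summation range satisfies $\lim_R\limsup_ne_{n,R}=0$.

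Apply Lemma \ref{max} along $I_{n,v}$, with $N\asymp1/\delta_n$ and $\psi\asymp u_n^{-\chi}$. A bounded number of initial terms can be ignored. We have $\psi N^{1/2-\chi}\asymp\Delta_n^\chi\delta_n^{-1/2}\to0$. If $\chi<1/2$, the sum over $l$ is of the same order. If $\chi>1/2$, it tends to zero with $e_{n,R}$, by dominated convergence. Thus $\delta_n^{1/2}\sum_i\zeta_i$ is uniformly negligible as $n\to\infty$ and then $R\to\infty$. In view of \eqref{edge}, it remains to study the subtracted terms.

Let $S^{n,v}_t=\delta_n^{1/2}\sum(|G^{R,v}_i|^p-m_p)$, the sum being over $i\in I_{n,v}\cap[vk,t/\Delta_n]$. If $u_n\equiv1$, the two summands and the increment of $W$ form a stationary $R$-dependent sequence whose law does not depend on $n$. If $u_n\to\infty$, they form i.i.d.\ vectors over blocks of length $u_n$ for large $n$, with bounded fourth moments after normalization. In both cases the summands are even in $W$, and so are uncorrelated with its increments. The classical invariance principle gives
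\[
\big(S^{n,1},S^{n,2},W([0,\cdot])\big)\longrightarrow\big((\Lambda^R)^{1/2}B,W([0,\cdot])\big)\quad\text{in law},
\]
with $B$ independent of $W$. Here $\Lambda^R$ is $\Lambda_p$ with $h^R_v$ in place of $h_v$ if $u_n\equiv1$, and $(m_{2p}-m_p^2)\mathrm{Id}$ if $u_n\to\infty$. Up to a bounded number of terms, $S^{n,v}$ is a function of $W$ on $[0,T]$. Therefore the convergence of $(S^{n,1},S^{n,2})$ is $\f$-stable. Since $\rho^R$ is a step process, the weighted sums converge stably to $\int_0^t\rho^R_s(\Lambda^R)^{1/2}dB_s$.

Finally let $R\to\infty$. Then $\rho^R\to\rho$ in $L^2(dt\otimes\PP)$. If $u_n\equiv1$, then $\theta_0>1/4$, and we may pick $\theta'\in(\frac14,\theta_0\wedge\frac12)$. Since $|h_v(x)|\lesssim x^{-\theta'-1/2}$ for large $x$, the correlation of $G^{R,v}_0$ and $G^{R,v'}_j$ is $O(|j|^{-2\theta'})$, uniformly in $R$. As $|x|^p-m_p$ has Hermite rank two, the covariance of their $p$-th absolute powers is $O(|j|^{-4\theta'})$. So the series defining $\Lambda_p$ converges, and $\Lambda^R\to\Lambda_p$. This proves both theorems, apart from the last sentence of Theorem \ref{gaps}, which is proved next.
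\end{proof}

\section{Proof of Proposition \ref{noalias} and Theorem \ref{sharp}}

\begin{proof}[Proof of Proposition \ref{noalias}]
We use the original time scale.

(i) We allow gaps, and show after localization that $\|\sup_t|A^{n,v}_t|\|_2=o(\delta_n^{1/2})$. Put
\[
\zeta_j=\delta_n^{-1}\int_{(j-1)\delta_n}^{j\delta_n}(w_{n,v}(s)-1)(\rho_s-\rho_{(j-1)\delta_n})ds .
\]
Then $A^{n,v}_t=m_p\delta_n\sum_{j\le t/\delta_n}\zeta_j+O(\delta_n\sup|\rho|)$. The variable $|\zeta_j|$ is at most twice the oscillation of $\rho$ on the $j$-th interval. As $\rho$ is c\`adl\`ag, dominated convergence gives $\delta_n\sum_j\|\zeta_j\|_2^2\to0$. By (B4), $\|\E[\zeta_j|\f_{(j-l)\delta_n}]\|_2\lesssim l^{-\kappa}$, where we may take $\kappa\in(\frac12,1)$. Lemma \ref{max} concludes.

(ii) Let $h$ be the kernel at a small step $\Delta=1/\lambda$, and choose $a\in(0,\frac14)$ with $a>-\alpha$. On $(0,vk+2)$, (B1) and Potter's bounds give $|h(x)|+d(x)|h'(x)|\lesssim d(x)^{-a}$, where $d(x)$ is the distance to $\Z$. On $(vk+1,\infty)$, $h'$ is a difference of two averages of $g^{(k)}$ of the type \eqref{spline}, so it is bounded in $L^2$. Hence $\|h^2(\cdot+z)-h^2\|_{L^1}\lesssim z^{1-2a}$ for $0<z\le\frac12$, uniformly in $\Delta$.

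The $m$-th Fourier coefficient of the periodic function in \eqref{alias} is $\int h(x)^2e^{2\pi \mathrm imx}dx$. It is therefore $O(|m|^{2a-1})$, and the Fourier series converges in $L^2$. Consequently the aliasing term at step $1/\lambda$ is bounded on $[0,T]$ by a constant times
\[
S(\lambda)=\sum_{m\ne0}|m|^{2a-1}\mathcal C(m\lambda),\qquad\mathcal C(\lambda)=\sup_{t\le T}\Big|\int_0^te^{2\pi \mathrm i\lambda s}\rho_sds\Big| .
\]
The Carleson--Hunt theorem \cite[Section 6.1]{Gr} states that $\|\mathcal C\|_{L^2(\R)}\lesssim\|\rho\|_{L^2(0,T)}$. By scaling and Minkowski's inequality,
\[
\|S\|_{L^2(\R)}\lesssim\sum_{m\ne0}|m|^{2a-3/2}\|\rho\|_{L^2(0,T)}\lesssim\|\rho\|_{L^2(0,T)} .
\]
So $e(\lambda)=\lambda\,\E\big[S(\lambda)^2/(1+\|\rho\|^2_{L^2(0,T)})\big]$ satisfies $\int_1^\infty e(\lambda)d\lambda/\lambda<\infty$. Choose $\epsilon(\lambda)\downarrow0$ so slowly that $e/\epsilon$ is still integrable against $d\lambda/\lambda$. The set $\mathcal E=\{\lambda\geq1:e(\lambda)>\epsilon(\lambda)\}$ has the required properties.
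\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We consider only $v=1$, take $\theta\in(\frac14,\theta_0\wedge\frac12)$, and put $n_l=2^{4l^2}$. In (ii) and (iii) we use the following fact: a sequence that is bounded in $L^2$, and whose means stay away from zero, cannot converge in law to a centred variable.

(i) By Lemma \ref{kernel}, $w_{n,1}(\cdot/n)$ converges in $L^1(0,1)$ to $w(x)=\sum_ih_1(i-x)^2$. As $z\downarrow0$,
\[
w(-z)=C_0+C_1z^\alpha+C_2z^{2\alpha}+O(z^{1+\alpha}+z),\qquad C_2>0 .
\]
Since $0<|\alpha|<1/2$, $w$ is not constant. So $C_*=\int_0^1w(x)\cos(2\pi mx+\phi)dx\ne0$ for some $m\in\N$ and $\phi\in\R$. Let
\[
\sigma_t^p=2+\sum_{l\ge1}n_l^{-1/2}\cos(2\pi mn_lt+\phi).
\]
This lacunary series is $\frac12$-H\"older with values in $[1,3]$. Take $n=n_l$ with $l$ large. The terms with index below $l$ are orthogonal to $w_{n,1}-1$, and those with index above $l$ contribute $o(n^{-1/2})$. Hence $n^{1/2}A^{n,1}_1\to m_pC_*$ along $n_l$. Theorem \ref{main}(b) applies, so the limit law along this subsequence is not centred.

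(ii) We allow gaps and general $\Delta_n$, assuming that $\delta_n=O(\Delta_n^{4\gamma})$. For $u_n\equiv1$ this is the condition $\gamma\le1/4$. Let $\sigma=2+\tanh U$, where $U_t=\int_0^t(t-s)^{\gamma-1/2}dB''_s$ for $t\geq0$, $U_t=0$ for $t<0$, and $B''$ is a Brownian motion independent of $W$. By Proposition \ref{models}, (B2)--(B4) hold, and no localization is needed. In rescaled time write
\[
D_i=D_i'+m_pJ_i+O(i^{-2\theta}),\qquad D'_i=|M_i|^p-m_pQ_i^{p/2},\qquad J_i=Q_i^{p/2}-\int_{-\infty}^ih(i-s)^2\rho_sds .
\]
Given the whole path of $\sigma$, the variable $D_i'$ is centred. Its conditional mean at time $i-L$ is $\Theta(Q_i-Q_{i-L},M_{i-L},Q_{i-L})$, which is $O(L^{-2\theta})$ in $L^2$ by Lemma \ref{heat}(i). Lemma \ref{max} gives $\|\delta_n\sum D_i'\|_2\lesssim\delta_n^{1/2}$.

As $p\neq2$, the function $x^{p/2}$ is strongly convex or strongly concave on $[1,9]$. So $J_i$ has a fixed sign, and
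\[
|J_i|\asymp\iint h(i-s)^2h(i-r)^2(\sigma_s^2-\sigma_r^2)^2ds\,dr .
\]
Since $\gamma<\theta$, Lemma \ref{kernel} gives $\|J_i\|_2\lesssim\Delta_n^{2\gamma}$. For $i-1\le r<s\le i$, conditionally on $B''$ up to time $r$, the variable $U_s$ is Gaussian. Its variance is of order $((s-r)\Delta_n)^{2\gamma}$, and its mean is bounded with probability at least $1/2$. Therefore $\E(\sigma_s^2-\sigma_r^2)^2\gtrsim((s-r)\Delta_n)^{2\gamma}$, and $|\E J_i|\gtrsim\Delta_n^{2\gamma}$.

The aliasing term is $o(\delta_n^{1/2})$ in $L^2$, by the proof of Proposition \ref{noalias}(i). So are the remaining errors, since the derivation of \eqref{edge} is valid with $\chi=2\theta$. Thus $\Delta_n^{-2\gamma}(\bar V^{n,1}_1-V_1)$ is bounded in $L^2$ and its mean stays away from zero. The central limit theorem, with or without $A^{n,1}$, would give it a centred limit along a subsequence.

(iii) Let
\[
\sigma_t^2=2+\sum_{l\ge1}n_l^{-\gamma}\zeta^l_t,\qquad\zeta_t^l=\cos\big(n_l^{1/2}W([t-1/n_l,t])\big).
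\]
This process is stationary, and $\|\zeta^l_t-\zeta^l_s\|_q\lesssim1\wedge(n_l|t-s|)^{1/2}$ implies (B2-$\gamma$). Hence $\chi=\gamma$ is admissible. By \eqref{edge} and Lemmas \ref{key} and \ref{max}, $n^\gamma(\bar V^{n,1}_1-V_1-A^{n,1}_1)$ is bounded in $L^2$. If \eqref{clt0} held, it would tend to zero in probability. We show that its mean does not tend to zero along $n=n_l$.

By stationarity $\E A^{n,1}_1=0$, and the mean of $\bar V^{n,1}_1-V_1$ is $\E M_i^4-3\E\sigma_0^4+O(1/n)$. In rescaled time,
\[
\E\sigma_0^4-\E Q_i^2=\tfrac12\iint h(i-s)^2h(i-r)^2\,\E(\sigma_s^2-\sigma_r^2)^2ds\,dr=o(n^{-1/2}),
\]
because $\gamma,\theta>1/4$. With the centred martingale $N=M^2-Q$, It\^o's formula gives
\[
\E M_i^4-3\E Q_i^2=6\sum_{l'\ge1}n_{l'}^{-\gamma}\int_{-\infty}^ih(i-s)^2\,\E[N_s\zeta^{l'}_s]\,ds .
\]
The terms with $l'>l$ sum to $o(n^{-\gamma})$. For $l'<l$ put $s_m=s+1-2^m$. Since $\zeta^{l'}_s$ is independent of the past before $s-n/n_{l'}$,
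\[
\E[N_s\zeta_s^{l'}]=\sum_{m\geq0:\ 2^m\le 2n/n_{l'}}\E\big[(N_{s_m}-N_{s_{m+1}})(\zeta^{l'}_s-\zeta^{l'}_{s_{m+1}})\big].
\]
The $m$-th summand is $O(2^{-2m\theta}(2^mn_{l'}/n)^{1/2})$, so the sum is $O((n_{l'}/n)^{1/2})$. As $\gamma<1/2$, the terms with $l'<l$ also contribute $o(n^{-\gamma})$.

For $l'=l$ fix $x=i-s$. Freeze $\sigma$ at time $s-R$, and let $n\to\infty$ and then $R\to\infty$. For a centred Gaussian pair $(\Gamma,Z)$ with $\E Z^2=1$ we have $\E[(\Gamma^2-\E\Gamma^2)\cos Z]=-e^{-1/2}(\E\Gamma Z)^2$. Hence $\E[N_s\zeta_s^l]\to-e^{-1/2}\E[\sigma_0^2](\int_x^{x+1}h_1)^2$. It follows that, along $n_l$,
\[
n^\gamma\,\E[\bar V^{n,1}_1-V_1-A^{n,1}_1]\longrightarrow-6e^{-1/2}\E[\sigma_0^2]\int_0^\infty h_1(x)^2\Big(\int_x^{x+1}h_1\Big)^2dx .
\]
The limit is negative, because $h_1>0$ on $(0,1)$.
\end{proof}

\end{document}
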